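\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{teor}{Theorem}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lema}[teor]{Lemma}
\newcommand{\re}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\p}{\varphi}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1.} {\it #2}\par\smallskip}

\begin{document}

\title{The Thomas--Yau--Joyce problem for closed curves on a flat surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a punctured flat surface we study the curve shortening flow associated to a density whose weighted length is the flat length. This is the generalized Lagrangian mean curvature flow in complex dimension one. When the area form grows at least cylindrically at the punctures, we prove that every unobstructed closed curve flows for all time and converges to a flat geodesic of its homotopy class, in general a chain of saddle connections. For cylindrical ends we find the shape of the curve at every vertex of the chain, and its distance to the vertex up to a bounded factor.
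\end{abstract}

\section{Introduction}

Let $(\Sigma,g)$ be an oriented Riemannian surface with a density $e^\psi$. The gradient flow of the weighted length $\int e^\psi ds_g$ moves a curve with normal velocity $k_g-\langle\nabla\psi,N_g\rangle_g$, where $k_g$ is its curvature and $N_g$ its unit normal. We consider the densities for which $g_0=e^{2\psi}g$ is flat. With $\rho=e^{2\psi}$, the flow reads
\begin{equation}\label{flow}
\frac{\partial\gamma}{\partial t}=\rho\,\kappa\,N .
\end{equation}
Our conventions are these: $s$ is the arc length, $T$ the unit tangent, $N$ the unit normal pointing to the left, and $T_s=\kappa N$, all for $g_0$. {\it Lengths and distances refer to $g_0$, but areas refer to $g$}, so that $dA_g=dA_0/\rho$.

Throughout, $(S,g_0)$ is a closed oriented flat surface with conical singularities, $P$ is a finite nonempty set containing them, $\Sigma=S-P$, and $r$ is the distance to $P$. The function $\rho$ is smooth and positive on $\Sigma$. Where $\rho=r^2$, the metric $g$ is a flat cylinder.

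Suppose that $g_0=|\Omega|^2$, where $\Omega$ is a holomorphic one-form or the square root of a quadratic differential. Then $\kappa$ is the derivative of the phase of $\Omega$ along the curve, and \eqref{flow} is the generalized Lagrangian mean curvature flow of $(\Sigma,dA_g,\Omega)$ (cf.\ \cite{TY,Be}). According to Thomas and Yau \cite{TY} and Joyce \cite{Jo}, this flow should carry an unobstructed Lagrangian to its Harder--Narasimhan decomposition into special Lagrangians. For a flat torus without punctures this follows from Grayson's theorem \cite{Gr}. For general flat surfaces the algebraic half of the prediction is a theorem of Haiden, Katzarkov and Kontsevich \cite{HKK}: saddle connections and closed geodesics give the stable objects of a stability condition on a Fukaya category, and a curve is decomposed by pulling it tight. As far as we know, the analytic half has remained open.

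Haiden, Katzarkov, Kontsevich and Pandit refined the prediction (\cite{HKKP1,HKKP2}, and \cite{HKKP3} for the general programme). They proved that, along the Yang--Mills flow on any bundle over a Riemann surface, the logarithm of the metric has an expansion in $t,\log t,\log\log t,\dots$ with bounded error \cite[Theorem 1.1]{HKKP2}. They proposed a flow of curves as the symplectic counterpart. For it they gave a heuristic computation and a conjecture (see also \cite{La}) in one semistable model, that of graphs over a closed line of a cylinder with the punctures on that line. Related weighted flows of curves arise from Lagrangians with symmetry. They were studied by Thomas and Yau under a pinching condition on the phase, by Lotay and Oliveira \cite{LO1,LO2} in Gibbons--Hawking spaces, and by Lee and Tsai \cite{LT}, who estimate an infinite-time singularity there. Other infinite-time singularities were constructed by Su, Tsai and Wood \cite{STW}.

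Our aim is the global problem: any flat surface and any unobstructed closed curve, with no assumption of stability, convexity, small phase or closeness to the limit.

A smooth closed immersed curve in $\Sigma$ is {\it admissible} if it cannot be deformed in $\Sigma$ into an arbitrarily small neighborhood of a point of $S$, and its lifts to the universal cover of $\Sigma$ are embedded. The second condition is the usual meaning of unobstructed \cite{Ab}. The curve itself may have self-intersections.

A {\it saddle connection} is a straight segment with ends in $P$ and interior in $\Sigma$. A {\it chain} $\Gamma$ is a cyclic sequence of oriented saddle connections $e_j$, $j\in\mathbb Z/n$, of lengths $m_j$, such that $e_{i-1}$ ends at the point $v_i$ where $e_i$ starts, together with a way of going around each $v_i$. This consists of a sign $\eps_i$, equal to $1$ when $v_i$ is left on the left, and the angle $\p_i\ge0$ swept around $v_i$ from $e_{i-1}$ to $e_i$, which may exceed the cone angle. A chain determines a free homotopy class of $\Sigma$. It is {\it geodesic} if $\p_i\ge\pi$ for all $i$. We then call $v_i$ a {\it flat vertex} if $\p_i=\pi$ and a {\it corner} if $\p_i>\pi$. We shall prove

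\begin{teor}\label{T1}
Suppose that $\rho\le Cr^2$, and let $\gamma_0$ be admissible. Then the solution $\gamma_t$ of \eqref{flow} exists for $t\in[0,\infty[$, and:
\begin{itemize}
\item[(a)] If the free homotopy class of $\gamma_0$ contains closed geodesics of $(\Sigma,g_0)$, then $\gamma_t$ converges smoothly to one of them.
\item[(b)] Otherwise the class contains exactly one geodesic chain $\Gamma$. The lengths $L(\gamma_t)$ tend to $L(\Gamma)$, and $\gamma_t$, parametrized proportionally to arc length, converges to $\Gamma$ uniformly, and smoothly away from the vertices.
\end{itemize}
\end{teor}

For graded curves the $e_j$ are the stable constituents of the Harder--Narasimhan factors of \cite{HKK}, so this is the predicted convergence. No surgery is needed, and all the necks pinch at infinite time. Some growth of $g$ at the punctures is necessary for this, as the appendix shows.

The second theorem describes how the necks pinch in case (b). Let $d_i(t)$ be the distance from $v_i$ to the arc of $\gamma_t$ that converges to the part of $\Gamma$ around $v_i$. Let $\alpha_j(t)$ be the angle from $e_j$ to $\gamma_t$ over a fixed interior point of $e_j$. We attach to $\Gamma$ a quiver $Q$, with a node $j$ of mass $m_j$ for each $e_j$, and one arrow for each flat vertex $v_i$. The arrow is $i\to i-1$ if $\eps_i=1$ and $i-1\to i$ if $\eps_i=-1$. We shall see that $Q$ has no oriented cycle. Its iterated weight filtration (Section \ref{quiv}) gives functions
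$$W_j(t)=w^1_j\log t+w^2_j\log\log t+\dots+w^q_j\log^{(q)}t,$$
which depend only on $Q$ and the masses.

\begin{teor}\label{T2}
In case (b) of Theorem \ref{T1}, suppose that $\rho=r^2$ near $P$. Then, as $t\to\infty$:
\begin{enumerate}
\item $L(\gamma_t)-L(\Gamma)=O(t^{-2})$, and $\int^t\alpha_j=\pi W_j(t)+O(1)$ for every $j$.
\item At every vertex,
$$\log\frac1{d_i(t)}=\Big(1-\frac\pi{\p_i}\Big)t+\frac{\pi}{\p_i}\,\eps_i\big(W_i(t)-W_{i-1}(t)\big)+O(1).$$
\item Let $\vt\in\re$ be the polar angle at $v_i$, measured from $e_{i-1}$ towards $e_i$. In the coordinates $(\log(d_i/r),\vt)$, the arc near $v_i$ converges in $C^1_{loc}$ to the grim reaper
$$\log\frac{d_i}r=\frac{\p_i}\pi\log\sin\frac{\pi\vt}{\p_i},\qquad 0<\vt<\p_i .$$
\end{enumerate}
\end{teor}

For a graded curve, the time integral of the phase plays the role of the logarithm of the Hermitian metric. By part 1, over $e_j$ it equals $\theta_jt+\pi W_j(t)+O(1)$, where $\theta_j$ is the phase of $e_j$. This is the counterpart of \cite[Theorem 1.1]{HKKP2} for closed curves, stable or not.

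As an illustration, let $\Gamma$ have five edges. Let $e_1,\dots,e_4$ have equal lengths and meet at flat vertices with signs $-1,1,-1$, and let $v_0$ and $v_1$ be corners. The zig-zag example of \cite[\S2]{HKKP1} gives $d_2\asymp d_4\asymp1/t$, $d_3\asymp1/(t\log t)$ and
$$d_1\asymp e^{-(1-\pi/\p_1)t}\,(t/\log t)^{-\eps_1\pi/2\p_1}.$$

The main idea comes from Miquel and Vi\~nado-Lereu \cite{MV}. They observed that, although the flow is defined by the weighted length, its fate can be read from the {\it unweighted} enclosed area, whose derivative is given by the Gauss--Bonnet theorem. They applied this to radial densities in the plane, and they proved subconvergence to a weighted geodesic for solutions that stay in a compact set. In case (b) the solution leaves every compact set. We therefore use one area $A_i$ for each vertex, the area cut off by the curve in the corresponding end. It grows with mean speed $\p_i-\pi$, so its positivity forces the limit to be geodesic. The same areas then serve as the slow variables of the flow. The finite-dimensional system that they satisfy, and its analysis, are due to \cite{HKKP1,HKKP2}. The remaining tools are Sturm's theorem, a \L ojasiewicz inequality which we prove directly, and the maximum principle.

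The paper is organized as follows. Section \ref{pre} collects variation formulae and the results that we quote. Theorem \ref{T1} is proved in Section \ref{conv} and Theorem \ref{T2} in Section \ref{asym}. The appendix deals with area forms of finite total area.

\section{Preliminaries}\label{pre}

\subsection{Variation formulae}

Let $\theta$ be the angle of $T$ in a local parallel frame, so that $\theta_s=\kappa$. Under \eqref{flow} one has $\partial_t\,ds=-\rho\kappa^2ds$ and $\partial_t\theta=(\rho\kappa)_s$. Hence
\begin{equation}\label{len}
\frac d{dt}L(\gamma_t)=-D(t),\qquad D(t):=\int_{\gamma_t}\rho\kappa^2ds,\qquad\int_0^\infty D\,dt\le L(\gamma_0).
\end{equation}
Also $\partial_t(\kappa\,ds)=(\rho\kappa)_{ss}\,ds$. Therefore $\int\kappa\,ds$ is constant and, by Kato's inequality, the total curvature $\int|\kappa|\,ds$ does not increase.

The $\psi$-Laplacian of the curve is $\partial_s(\rho\,\partial_s)$. Put $\Box=\partial_t-\partial_s(\rho\,\partial_s)$. For a function $F$ on the surface,
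\begin{equation}\label{box}
\Box\theta=0,\qquad \Box F=-\rho\,\nabla^2F(T,T)-\rho_sF_s .
\end{equation}
If $\Box Z=0$ and $\zeta$ is a function on the surface, Young's inequality gives
\begin{equation}\label{cut}
\Box(\zeta^2Z^2)\le\big(2\zeta\,\Box\zeta+6\rho\,\zeta_s^2\big)Z^2 .
\end{equation}
By \eqref{box}, the bracket is bounded when $d\zeta$ has compact support and $\zeta$ is bounded.

Let a region $U$ lie on the right of a moving arc, and let $\chi$ vanish near the rest of $\partial U$. The factors $\rho$ in the velocity and in $dA_g$ cancel, and
\begin{equation}\label{area}
\frac d{dt}\int_U\chi\,dA_g=\int\chi\,\kappa\,ds .
\end{equation}
This is a local form of the area formula of \cite{MV}.

Finally, let $X$ be the position vector from a vertex and $h=\det(X,T)$. Then $|h|\le|X|$ and
\begin{equation}\label{h}
\langle X,T\rangle_s=1-\kappa h,\qquad h_s=\kappa\langle X,T\rangle .
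\end{equation}

\subsection{Geodesic chains}

There are only finitely many saddle connections of bounded length. The completion $\widehat\Sigma$ of the universal cover of $(\Sigma,g_0)$ is a simply connected Euclidean complex with finitely many shapes, and the link of each added point is a line. So $\widehat\Sigma$ is a CAT(0) space \cite[II.5]{BH}. A geodesic chain lifts to a geodesic line of $\widehat\Sigma$, invariant under the deck transformation of its class. We call the chain {\it one-sided} if all its vertices are flat and have the same sign.

\begin{lema}\label{uniq}
If a class contains a geodesic chain $\Gamma$ which is not one-sided, then it contains no other geodesic chain and no closed geodesic of $\Sigma$.
\end{lema}

\begin{proof}
Otherwise the deck transformation has two invariant lines. They bound a flat strip \cite[II.2.13]{BH}, whose interior contains no added point. At each vertex of $\Gamma$ the strip fills an angle $\pi$ between the two edges, always on the same side. So $\Gamma$ is one-sided.
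\end{proof}

\subsection{The results of Angenent and Oaks}

\begin{teor}[\cite{An2,Oa}, see also \cite{MV}]\label{AO}
Consider a complete surface with bounded geometry, and a smooth density with $\psi$, $\nabla\psi$ and $\nabla^2\psi$ bounded. Under the associated flow a simple closed curve remains simple, and it either shrinks to a point in finite time or exists for all time.
\end{teor}

Straight segments are stationary under \eqref{flow}, so they act as barriers. We also need Sturm's theorem \cite{An1,An2} in the following form. {\it If a closed solution avoids the two ends of a straight segment during an open time interval, then the number of parameter values at which it meets the segment is finite and nonincreasing, and it drops at each tangency.}

\subsection{The flow of a quiver}\label{quiv}

Let $Q$ be a finite quiver without oriented cycles, with masses $m_j>0$ at the nodes and constants $c_a>0$ at the arrows. Consider the system
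\begin{equation}\label{ode}
m_jx_j'=\sum_{a:j\to k}c_ae^{x_k-x_j}-\sum_{a:k\to j}c_ae^{x_j-x_k}.
\end{equation}

\begin{teor}[\cite{HKKP1}]\label{HK}
There are vectors $w^1,\dots,w^q$, depending only on $Q$ and the masses, such that every solution of \eqref{ode} satisfies $x_j=W_j(t)+O(1)$, where $W_j=\sum_kw_j^k\log^{(k)}t$. The vector $w^1$ minimizes $\sum m_jw_j^2$ under the conditions $w_j-w_k\ge1$ for all arrows $j\to k$.
\end{teor}

This is the main theorem of \cite{HKKP1} for representations of dimension one at each node, and the $w^k$ are the labels of the iterated weight filtration. The first part of the next lemma is the monotonicity principle of the same authors.

\begin{lema}\label{pert}
If $x$ satisfies \eqref{ode} up to an error integrable on $[t_0,\infty[$, then $x_j=W_j+O(1)$, and $e^{x_k-x_j}=O(1/t)$ for every arrow $j\to k$.
\end{lema}

\begin{proof}
Let $\bar x$ be an exact solution. At a node where $x_j-\bar x_j$ is maximal, the right side of \eqref{ode} is not larger at $x$ than at $\bar x$. So $\max_j(x_j-\bar x_j)$ grows at most by a multiple of the integral of the error. The same holds for $\bar x-x$, hence $x-\bar x$ is bounded.

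Put $V=\sum_{a:j\to k}c_ae^{\bar x_k-\bar x_j}$. Then $V'=-\sum m_j(\bar x_j')^2$ and $\sum m_jw_j^1\bar x_j'\ge V$. Thus $V'\le-cV^2$, and $V=O(1/t)$.
\end{proof}

\section{Convergence to a geodesic}\label{conv}

We begin the proof of Theorem \ref{T1} with two lemmas.

\begin{lema}\label{exist}
An admissible curve remains admissible, and the solution can be continued as long as $r$ has a positive lower bound on it. If $\rho\le Cr^2$, it exists for all time.
\end{lema}

\begin{proof}
The curve lifts to a simple noncontractible closed curve in the annular cover of $\Sigma$ defined by its class. Suppose that the solution stays in a compact subset of $\Sigma$. We change $g$ and $\psi$ outside a neighborhood of this set, so that the ends become flat cylinders with $\psi$ constant. Theorem \ref{AO} then applies in the cover, and the lift cannot shrink to a point. This proves the first assertion.

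At a small minimum of $r$ on the curve, $0\le r_{ss}=\kappa\langle N,\nabla r\rangle+1/r$. So $\partial_tr\ge-\rho/r\ge-Cr$ there, and $\min r\ge ce^{-Ct}$.
\end{proof}

We say that a sequence $t_k\to\infty$ is {\it slow} if $D(t_k)\to0$. By \eqref{len}, for any $b>0$ and any $t_k\to\infty$ there is a slow sequence $t_k'\in[t_k-b,t_k]$.

\begin{lema}\label{comp}
Every slow sequence has a subsequence along which the curves, parametrized with constant speed, converge uniformly in $S$. The convergence is locally $C^1$ where the limit is not in $P$. The limit is either a closed geodesic of $\Sigma$, or a closed curve that runs through finitely many saddle connections of length at most $L(\gamma_0)$, possibly resting at points of $P$.
\end{lema}

\begin{proof}
The lengths are bounded, so a subsequence converges uniformly. The limit is not constant, by admissibility. On compact subsets of $\Sigma$ we have $\int\kappa^2ds\le CD\to0$. This gives the $C^1$ convergence, and shows that the limit is straight outside $P$. The lengths of saddle connections have a positive lower bound, so only finitely many are traversed.
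\end{proof}

\noindent{\bf Proof of Theorem \ref{T1}.} In Steps 1 to 3 we use only that the solution exists for all time and that $\rho$ is bounded.

\step{1}{If one of the limits of Lemma \ref{comp} is a closed geodesic, then $\gamma_t$ converges smoothly to it.}

A thin flat cylinder is isometrically immersed around this geodesic. For $k$ large, $\gamma_{t_k}$ is the graph of a function $f$ in the cylinder, and the flow is
\begin{equation}\label{graph}
f_t=\rho(x,f)\,\frac{f_{xx}}{1+f_x^2}.
\end{equation}
Neither $\max|f|$ nor $\max|f_x|$ increases, and both tend to $0$ along $t_k$. So $f\to0$ in $C^1$. The equation is uniformly parabolic, and the standard estimates give smooth convergence.

From now on we suppose that no such limit is a closed geodesic.

\step{2}{For large $t$ the curve has a fixed combinatorial type, described by a chain $\Gamma$.}

Let $K$ be the union of $P$ and the saddle connections of length at most $L(\gamma_0)$, and let $K_\delta$ be its $\delta$-neighborhood. We claim that $\gamma_t\subset K_\delta$ for large $t$. Take $\delta$ small and $b$ with $2b\sup\rho<\delta^2/4$. By Lemma \ref{comp}, for large $t$ there is $t'\in[t-b,t]$ with $\gamma_{t'}\subset K_{\delta/2}$. If $x\notin K_\delta$, then $\gamma_{t'}$ misses the flat disc of radius $\delta/2$ about $x$. Within this disc, the minimum of the squared distance from the curve to $x$ decreases with speed at most $2\sup\rho$. Hence $x\notin\gamma_t$, and the claim follows.

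Fix $r_0<1/4$ so small that $\{r\le4r_0\}$ is a disjoint union of flat cones, which meet $K$ only in the radial end pieces of the saddle connections. Across each end piece, centered at its point $r=2r_0$, draw a perpendicular segment, which we call a {\it gate}. We take the gates so short that they meet $K$ only at their centers and subtend disjoint angles at the apex. By the claim, $\gamma_t$ eventually avoids the ends of the gates. By Sturm's theorem there is $T_0$ such that, for $t\ge T_0$, all the crossings with gates are transversal. They are constant in number and move smoothly.

The cyclic sequence of crossings is therefore constant. It follows that all the limits in Lemma \ref{comp} run through the same oriented saddle connections $e_j$, $j\in\mathbb Z/n$. The crossings cut $\gamma_t$ into $2n$ arcs. The {\it middle arc} of $e_j$ goes from its first gate to its second gate. The {\it vertex arc} $\gamma^i_t$ goes from the second gate of $e_{i-1}$ to the first gate of $e_i$.

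Let $\bar\alpha_j,\alpha_j\in\,]-\pi/2,\pi/2[$ be the angles from $e_j$ to $T$ at the first and the second gate. They tend to $0$ along slow sequences. Being bounded, for every $\eta>0$ they satisfy
\begin{equation}\label{alsmall}
|\alpha_j|+|\bar\alpha_j|\le\eta+C_\eta D^{1/2}\qquad\text{for large }t.
\end{equation}

For small $\delta$, the component of $K_\delta$ minus the gates that contains $v_i$ is star-shaped about $v_i$ and lies in $\{r<3r_0\}$. It contains the interior of $\gamma_t^i$. We lift $\gamma^i_t$, continuously in $t$, to the universal cover of the punctured cone, with polar coordinates $(r,\vt)\in\,]0,\infty[\times\re$. The lift is embedded, by admissibility. Its ends lie on lifts of gates, centered at angles $\vt_i^-$ and $\vt_i^+$ which do not depend on $t$. The two ends are distinct points, so they have distinct polar angles. Let $\eps_i$ be the sign of the final angle minus the initial one, and let $\p_i=|\vt_i^+-\vt_i^-|$.

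These data define a chain $\Gamma$ in the class of $\gamma_0$. Radial lines are barriers, so $|\vt|$ is bounded on $\gamma^i_t$ uniformly in $t$.

\step{3}{The chain $\Gamma$ is geodesic.}

Prolong the lifted arc by the two outward radial rays from its ends. The result is a simple curve, by star-shapedness. Let $U_i(t)$ be the side of it on which $r$ is bounded away from $0$. This is the right side if $\eps_i=1$ and the left side if $\eps_i=-1$.

Apply the Gauss--Bonnet theorem to the flat disc $U_i\cap\{r\le3r_0\}$. If the ends of the arc have polar angles $a$ and $b$, the prolonged curve turns in total by $b-a-\eps_i\pi$. Removing the turns at the two ends, we obtain
\begin{equation}\label{turn}
\int_{\gamma^i_t}\kappa\,ds=\eps_i(\p_i-\pi)+\bar\alpha_i-\alpha_{i-1}.
\end{equation}

Fix a smooth $\chi(r)\in[0,1]$, equal to $1$ for $r\le r_0/2$ and to $0$ for $r\ge r_0$, and define
$$A_i(t)=\int_{U_i(t)}\chi\,dA_g\ \ge0 .$$
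By \eqref{area}, $A_i'=\eps_i\int_{\gamma^i_t}\chi\kappa\,ds$, which is bounded. By the Cauchy--Schwarz inequality, $\int(1-\chi)|\kappa|\,ds\le CD^{1/2}$. So \eqref{turn} gives
\begin{equation}\label{Adot}
A_i'=\p_i-\pi+\eps_i(\bar\alpha_i-\alpha_{i-1})+O(D^{1/2}).
\end{equation}
From \eqref{len} and \eqref{alsmall} we conclude that
\begin{equation}\label{Alin}
A_i(t)=(\p_i-\pi)t+o(t).
\end{equation}
Since $A_i\ge0$, this forces $\p_i\ge\pi$.

\step{4}{One has $A_i\to\infty$ and $d_i:=\min_{\gamma^i_t}r\to0$, and $\Gamma$ is not one-sided.}

Fix a small $R>0$. Along a slow sequence, the part of $U_i$ in $\{R<r<r_0\}$ converges to a sector of angle $\p_i\ge\pi$. Since $\rho\le Cr^2$, the lower limit of $A_i$ is at least $c\log(r_0/2R)$. So $A_i\to\infty$ along slow sequences. As $A_i'$ is bounded, $A_i\to\infty$ as $t\to\infty$. The region $U_i$ lies in a fixed sector and in $\{r\ge d_i\}$, hence $d_i\to0$.

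Suppose that all the vertices are flat with the same sign $\eps$. Evaluating the constant $\int_{\gamma_t}\kappa\,ds$ along a slow sequence with \eqref{turn}, we find that it is $0$. Choose $x_0\notin K$. On $S-\{x_0\}$ there is a one-form $\lambda$, vanishing near $P$, with $d\lambda=(1-\chi)\,dA_g$. For large $t$ the curve stays away from $x_0$, and
$$\frac d{dt}\int_{\gamma_t}\lambda=-\int_{\gamma_t}(1-\chi)\kappa\,ds=\int_{\gamma_t}\chi\kappa\,ds=\eps\sum_iA_i' .$$
But $\int_{\gamma_t}\lambda$ is bounded, because the length is. This contradicts $A_i\to\infty$.

\step{5}{End of the proof.}

By Step 4 and Lemma \ref{uniq}, the class contains no closed geodesic, and $\Gamma$ is its only geodesic chain. So Step 1 occurs precisely in case (a). It remains to prove the convergence in case (b).

Along a slow sequence, the part of $\gamma^i_t$ between its first and last points with $r=R$ eventually lies in $\{r\le2R\}$. By \eqref{h}, its length is at most $2R+2R\int|\kappa|\,ds\le CR$. The rest of the curve converges in $C^1$. Letting $R\to0$ and using the monotonicity of the length, we get $L(\gamma_t)\downarrow L(\Gamma)$.

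Now lift to $\widehat\Sigma$ and cut $\gamma_t$ at points where the $d_i$ are attained. The $j$th piece has length at least $m_j-d_j-d_{j+1}$, so its length tends to $m_j$. In a CAT(0) space, almost minimizing paths are uniformly close to the geodesic. This proves the uniform convergence.

Finally, let $\zeta$ be a cutoff function on $\widehat\Sigma$, supported near a compact piece of the interior of the lift of $e_j$. Let $Z$ be the angle from $e_j$ to $T$, with the determination that equals $\alpha_j$ at the second gate. Then $\Box Z=0$, and $|Z|\le|\alpha_j|+CD^{1/2}$ on the support of $\zeta$. Apply the maximum principle to \eqref{cut} on $[t',t]$, and average over $t'\in[t-1,t]$. By \eqref{len} and \eqref{alsmall},
$$\max_{\gamma_t}\zeta^2Z^2\le C\int_{t-1}^t(\alpha_j^2+D)\longrightarrow0 .$$
So away from the vertices the curve is a graph with slope tending to $0$. The interior estimates for \eqref{graph} give smooth convergence. \qed

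\section{Proof of Theorem \ref{T2}}\label{asym}

We keep the notation of Section \ref{conv}, with $r_0$ so small that $\rho=r^2$ on $\{r\le4r_0\}$. The time $t$ is always large, so that the $d_i$ and $\alpha:=\max_j|\alpha_j|$ are small. The angles over two fixed interior points of $e_j$ differ by $O(D^{1/2})$. We shall see that this is integrable, so it suffices to work with the angle at the second gate. In particular, $\bar\alpha_j=\alpha_j+O(D^{1/2})$.

We call $t$ {\it good} if $D(t)\le\delta_0$, for a small constant $\delta_0$. A bound $O(D^a)$, $a>0$, for a bounded quantity only has to be checked at good times. Put $H_i=d_i+D^{1/2}$ and $H=\max_iH_i$.

\step{1}{At a good time, the vertex arc $\gamma^i_t$ has the following properties.
\begin{itemize}
\item[(i)] $h=\eps_id_i+O(D^{1/2})$.
\item[(ii)] For $R_i=C_0H_i$, with $C_0$ a large constant, the arc consists of two strands in $\{r\ge R_i\}$, on which $|r_s|\ge1/2$, joined by a core of length at most $CR_i$ in $\{r\le R_i\}$. On the strands, $|\vt-\vt_i^\pm|\le C(\alpha+R_i/r)$.
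\item[(iii)] $\int|\kappa h|\,ds\le CD^{1/2}H_i^{1/2}$.
\item[(iv)] If $d_i\ge D^{1/2}$, then $\int|\kappa|\,ds\le C(D/d_i)^{1/2}$, and $v_i$ is flat.
\end{itemize}}

At a closest point to $v_i$, the region $U_i$ lies on the far side of the arc, so $h=\eps_id_i$ there. By \eqref{h}, the variation of $h$ is at most $\int r|\kappa|\,ds\le CD^{1/2}$. This proves (i).

Choose $C_0$ so that $|h|\le R_i/2$. Since $r_s^2=1-h^2/r^2$, we have $|r_s|\ge1/2$ wherever $r\ge R_i$. So $r$ has no critical point there, which gives the decomposition. By \eqref{h}, the length $l$ of the core satisfies $l\le2R_i+(Dl)^{1/2}$, hence $l\le CR_i$.

Let an end of the arc be at signed distance $\xi$ from the center of its gate, with angle $a$. There $|h|=|2r_0\sin a-\xi\cos a|$, so $|\xi|\le C(\alpha+R_i)$. Along a strand, $|d\vt/dr|=|h|/(r^2|r_s|)\le R_i/r^2$. This proves (ii).

Treating the core and the strands separately, we get $\int h^2r^{-2}ds\le CR_i$. If $d_i\ge D^{1/2}$, we get in the same way $\int r^{-2}ds\le C/d_i$. The Cauchy--Schwarz inequality gives (iii) and the estimate in (iv). In case (iv) the total curvature of the arc is $O(D^{1/4})$. For small $\delta_0$ this is incompatible with \eqref{turn} at a corner.

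\step{2}{Put $E=L(\gamma_t)-L(\Gamma)\ge0$. At good times,
\begin{equation}\label{loj}
\alpha+H\le CD^{1/3},\qquad E\le CD^{2/3}.
\end{equation}
Consequently $E(t)=\int_t^\infty D=O(t^{-2})$.}

Develop $\gamma^j_t$ and the middle arc that follows it in the plane. On this piece let $h^j=\det(X-v_j,T)$, where now $X$ is the position in the plane. The estimates (i) and (iii) remain valid for $h^j$ on the whole piece, because $\int|\kappa|\,ds\le CD^{1/2}$ on the middle arc. At the second gate of $e_j$,
\begin{align*}
h^j-h^{j+1}&=\det(v_{j+1}-v_j,T)=m_j\sin\alpha_j,\\
\langle X-v_j,T\rangle-\langle X-v_{j+1},T\rangle&=m_j\cos\alpha_j .
\end{align*}
The first identity gives
\begin{equation}\label{slope}
m_j\sin\alpha_j=\eps_jd_j-\eps_{j+1}d_{j+1}+O(D^{1/2}).
\end{equation}
Integrate the first formula of \eqref{h} over each piece and add. The second identity gives $L(\gamma_t)=\sum m_j\cos\alpha_j+\sum\int\kappa h^j\,ds$. By (iii),
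\begin{equation}\label{Eal}
E+\sum_jm_j(1-\cos\alpha_j)\le CD^{1/2}H^{1/2}.
\end{equation}

At least one $d_i$ is $O(\alpha+D^{1/2})$. If there is a corner, this follows from (iv). If there is none, then $\eps_j\ne\eps_{j+1}$ for some $j$, since $\Gamma$ is not one-sided, and it follows from \eqref{slope}. Going around the chain with \eqref{slope}, we obtain $H\le C(\alpha+D^{1/2})$. Now \eqref{Eal} yields
$$E+\alpha^2\le CD^{1/2}(\alpha+D^{1/2})^{1/2}.$$
Thus either $\alpha\le D^{1/2}$ or $\alpha^{3/2}\le CD^{1/2}$, and \eqref{loj} follows.

Since $E$ is bounded, $E\le CD^{2/3}$ holds at all large times. So $E'=-D\le-cE^{3/2}$, and $E=O(t^{-2})$. H\"older's inequality on the intervals $[2^kt,2^{k+1}t]$ then gives
\begin{equation}\label{int}
\int_t^\infty D^{1/2}d\tau=O(t^{-1/2}),\qquad\int_t^\infty\tau^{-1/2}D^{1/3}d\tau=O(t^{-1/2}).
\end{equation}

\step{3}{There is a constant $a_0$ with the following property. Put $y_i=e^{(a_0-A_i)/\pi}$ at flat vertices and $y_i=0$ at corners. Then $y_i=d_i+O(D^{1/2})$ for all large $t$.}

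Both quantities are bounded, so we may take $t$ good. At a corner the assertion follows from (iv). Let $v_i$ be flat.

Suppose first that $d_i\le D^{1/2}$, so that $R_i\asymp D^{1/2}$. The region between the strands lies in $U_i$. By (ii) and \eqref{loj},
$$A_i\ge\int_{R_i}^{r_0/2}\big(\pi-C\alpha-CR_i/r\big)\frac{dr}r\ge\pi\log\frac1{R_i}-C .$$
Hence $y_i\le CD^{1/2}$, as required. Note that this uses nothing about the shape of the core.

Suppose now that $d:=d_i\ge D^{1/2}$. By (iv), the developed arc is the graph of a function $f$ over the line of $e_{i-1}$ and $e_i$, with
$$|f'|\le\eta:=C\big(\alpha+(D/d)^{1/2}\big)\le CD^{1/4}.$$
Choose coordinates $(x,z)$ centered at $v_i$ in which $U_i$ is given, for $r\le r_0$, by $z>f(x)$. Then $|f(x)-d|\le C\eta(|x|+d)$, and $r\ge c(|x|+d)$ between the graph and the line $z=d$. So $A_i$ differs by $O(\eta\log(1/d))$ from
$$\int_{z>d}\chi\,\frac{dx\,dz}{r^2}=\int_d^\infty2\chi(r)\arccos\frac dr\ \frac{dr}r=\pi\log\frac1d+a_0+O(d).$$
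This formula defines $a_0$. The errors are small, because $\log(1/d)\le\log(1/D)$. By \eqref{loj},
$$|y_i-d|\le Cd\big(\eta\log(1/d)+d\big)\le CD^{2/3}\log(1/D)\le CD^{1/2}.$$

\step{4}{Part 1 of the theorem holds. Moreover,
\begin{gather}
A_i=(\p_i-\pi)t+\pi\eps_i(W_i-W_{i-1})+O(1),\label{Aexp}\\
\alpha+H\le C\big(t^{-1}+D^{1/2}\big).\label{sharp}
\end{gather}}

Let $x_j=\frac1\pi\int^t\alpha_j$. By \eqref{loj}, \eqref{slope} and Step 3, at all large times we have $y_i=O(D^{1/3})$ and
\begin{equation}\label{xdot}
\pi m_jx_j'=\eps_jy_j-\eps_{j+1}y_{j+1}+O(D^{1/2}).
\end{equation}
Integrating \eqref{Adot} with the help of \eqref{int}, we find constants $b_i$ such that
\begin{equation}\label{Ax}
A_i=(\p_i-\pi)t+\pi\eps_i(x_i-x_{i-1})+b_i+O(t^{-1/2}).
\end{equation}
So at a flat vertex there is $c_i>0$ with
$$y_i=\pi c_i\,e^{-\eps_i(x_i-x_{i-1})}+O(t^{-1/2}D^{1/3}).$$
Substitution in \eqref{xdot} shows that $x$ satisfies \eqref{ode} for the quiver $Q$, up to an error which is integrable by \eqref{int}. This quiver has no oriented cycle, because $\Gamma$ is not one-sided.

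Lemma \ref{pert} gives $x_j=W_j+O(1)$. With Step 2 this proves part 1, and with \eqref{Ax} it proves \eqref{Aexp}. The lemma also gives $y_i=O(1/t)$, and then \eqref{sharp} follows from Step 3 and \eqref{xdot}.

\medskip
It remains to recover the geometry of the curve from the areas, at all times and also at the corners. Fix $i$ and write $\p=\p_i$ and $\nu=\pi/\p$. After a reflection and a rotation we may assume that $\eps_i=1$, $\vt_i^-=0$ and $\vt_i^+=\p$. Let $\ell=-\log r>0$, and let $\sigma$ be the arc length for $g=d\ell^2+d\vt^2$. Normalize $\theta$ to be $\pi+\alpha_{i-1}$ at the initial point of $\gamma^i_t$. By \eqref{turn}, it equals $\p+\bar\alpha_i$ at the final point. Define
$$Z=\theta-\pi-(1-\nu)\vt .$$
The angle from $\partial_r$ to $T$ is $\theta-\vt=\pi-\nu\vt+Z$. Therefore
\begin{equation}\label{sol}
\ell_\sigma=\cos(\nu\vt-Z),\qquad\vt_\sigma=\sin(\nu\vt-Z).
\end{equation}
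In particular, $Z$ vanishes identically on the grim reaper of width $\p$.

\step{5}{One has $|Z|\le C/t$ on $\gamma^i_t\cap\{r\le r_0/2\}$.}

With $\rho=r^2$, formula \eqref{box} gives $\Box\ell=1$ and $\Box\vt=0$. Hence
\begin{equation}\label{cal}
\Box Z=0,\qquad\Box\vt^2=-2\vt_\sigma^2,\qquad\Box F(\ell)=F'-F''\ell_\sigma^2 .
\end{equation}

We first bound the depth of the arc. Recall that $|\vt|\le\Phi$ for some constant $\Phi$. At an interior maximum of $\ell+\vt^2$ we have $\ell_\sigma=-2\vt\vt_\sigma$, so $\vt_\sigma^2\ge(1+4\Phi^2)^{-1}$. By \eqref{cal}, this maximum grows with speed at most $1-2/(1+4\Phi^2)$. The values at the ends of the arc are bounded. So there is $\mu\in\,]0,1/4[$ such that
\begin{equation}\label{depth}
\ell\le(1-3\mu)t\quad\text{on }\gamma^i_t\text{ for large }t .
\end{equation}

The function $Z$ is bounded, because $\vt$ and the total curvature are. At a good time, the part of the arc in $\{r\ge r_0/2\}$ lies in the strands. There $\theta$ differs by $O(D^{1/2})$ from its value at the adjacent end, and $\vt$ is controlled by (ii). By \eqref{sharp}, $|Z|\le C(t^{-1}+D^{1/2})$ on this part, and by boundedness this holds at all large times. So \eqref{cut} gives
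$$\Box(\chi^2Z^2)\le C_1\big(t^{-2}+D\big)\ \text{ where } r_0/2\le r\le r_0,\qquad\Box(\chi^2Z^2)\le0\ \text{ elsewhere}.$$

Fix a large $t$. For times $\tau\in[\mu t,t]$ consider
$$M=\frac{C_2}{t^2}\,(1-r)+C_1\int_{\mu t}^\tau D+(\sup Z^2)\,e^{\mu\ell-\mu(1-\mu)(\tau-\mu t)}.$$
By \eqref{cal}, $\Box(1-r)\ge r$, and $\Box$ of the last term is nonnegative. So $\Box M\ge\Box(\chi^2Z^2)$ if $C_2=2C_1/(\mu^2r_0)$. Moreover $M\ge\chi^2Z^2$ at $\tau=\mu t$ and at the ends of the arc. The maximum principle gives $\chi^2Z^2\le M$ at $\tau=t$. At that time the first two terms of $M$ are $O(t^{-2})$, by Step 2, and the third is $O(e^{-\mu^2t})$, by \eqref{depth}. This proves Step 5.

\step{6}{End of the proof.}

By Theorem \ref{T1}, $\gamma^i_t\cap\{r\le r_0/2\}$ is a single arc, along which $Y:=\nu\vt$ goes from $o(1)$ to $\pi+o(1)$. By \eqref{sol} and Step 5,
$$Y_\sigma=\nu\sin(Y-Z),\qquad|Z|\le\delta:=C/t .$$
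At the levels $Y=-2\delta$ and $Y=\pi+2\delta$ the derivative is negative, so neither can be crossed upwards. In view of the end values, $-2\delta\le Y\le\pi+2\delta$. On $[2\delta,\pi-2\delta]$ we have $Y_\sigma\ge c\min(Y,\pi-Y)$. So $Y=\pi/2$ at exactly one point, which we take as $\sigma=0$, and
\begin{equation}\label{tails}
|Y|\le2\delta+Ce^{-c|\sigma|}\ \text{ for }\sigma\le0,\qquad|Y-\pi|\le2\delta+Ce^{-c|\sigma|}\ \text{ for }\sigma\ge0 .
\end{equation}
In particular, there is a constant $\sigma_0$ such that $\ell_\sigma\ge1/2$ for $\sigma\le-\sigma_0$ and $\ell_\sigma\le-1/2$ for $\sigma\ge\sigma_0$. So the maximum $\ell_*=\log(1/d_i)$ of $\ell$ is attained at a bounded $\sigma$.

As $t\to\infty$, the solutions of \eqref{sol} converge, up to translation in $\ell$ and in $C^1$ on bounded intervals of $\sigma$, to the solution with $Z=0$. The latter is the curve $\ell-\ell_*=\nu^{-1}\log\sin\nu\vt$. This proves part 3.

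By \eqref{tails}, for $\ell$ between $\log(2/r_0)$ and $\ell_*-C$ the section of $U_i$ at height $\ell$ is an interval of length $\p+O(\delta+e^{-c(\ell_*-\ell)})$. The remaining heights contribute $O(1)$ to $A_i$. Since $dA_g=d\ell\,d\vt$, and $\ell_*\le t$ by \eqref{depth},
$$A_i=\p\,\ell_*+O(1+\delta\,\ell_*)=\p_i\log\frac1{d_i}+O(1).$$
Together with \eqref{Aexp}, this proves part 2. \qed

\section{Appendix: area forms of finite total area}

Theorem \ref{T1} requires the punctures to be at infinity for $g$. The same argument shows what happens in the opposite situation. An example is a metric $g$ that is smooth on the closed surface, with $g_0=|\Omega|^2$ for a holomorphic one-form $\Omega$.

\begin{prop}
Suppose that $\rho$ is bounded and that $(\Sigma,g)$ has finite area. Let $\gamma_0$ be admissible, and suppose that its class contains a geodesic chain with a corner. Then the maximal time of existence $T_{\max}$ is finite, and $\liminf_{t\to T_{\max}}\min_{\gamma_t}r=0$.
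\end{prop}

\begin{proof}
Suppose that the solution exists for all time. Then Steps 1 to 3 of Section \ref{conv} apply. By Lemma \ref{uniq}, the alternative of Step 1 does not occur, and the chain of Step 2 is the given one. At a corner, \eqref{Alin} gives $A_i\to\infty$. But $U_i\cap\{r\le r_0\}$ lies in a fixed sector, which has finite area. So $T_{\max}<\infty$, and the last assertion follows from Lemma \ref{exist}.
\end{proof}

Thus the corners predicted by the Harder--Narasimhan filtration force a singularity in finite time when the area is finite, and they form at the rate given by Theorem \ref{T2} when the ends are cylindrical. In the first case the continuation of the flow requires surgery, which we have not considered. Neither have we treated arcs that end at the punctures.

\begin{thebibliography}{99}

\bibitem{Ab} M. Abouzaid, On the Fukaya categories of higher genus surfaces, {\it Adv. Math.} 217 (2008), 1192--1235.

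\bibitem{An1} S. Angenent, The zero set of a solution of a parabolic equation, {\it J. Reine Angew. Math.} 390 (1988), 79--96.

\bibitem{An2} S. Angenent, Parabolic equations for curves on surfaces, I and II, {\it Ann. of Math.} 132 (1990), 451--483, and 133 (1991), 171--215.

\bibitem{Be} T. Behrndt, Generalized Lagrangian mean curvature flow in K\"ahler manifolds that are almost Einstein, in {\it Complex and Differential Geometry}, Springer, 2011, 65--79.

\bibitem{BH} M. Bridson and A. Haefliger, {\it Metric Spaces of Non-Positive Curvature}, Springer, 1999.

\bibitem{Gr} M. Grayson, Shortening embedded curves, {\it Ann. of Math.} 129 (1989), 71--111.

\bibitem{HKK} F. Haiden, L. Katzarkov and M. Kontsevich, Flat surfaces and stability structures, {\it Publ. Math. IH\'ES} 126 (2017), 247--318.

\bibitem{HKKP1} F. Haiden, L. Katzarkov, M. Kontsevich and P. Pandit, Semistability, modular lattices, and iterated logarithms, {\it J. Differential Geom.} 123 (2023), 21--66; arXiv:1706.01073.

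\bibitem{HKKP2} F. Haiden, L. Katzarkov, M. Kontsevich and P. Pandit, Iterated logarithms and gradient flows, arXiv:1802.04123.

\bibitem{HKKP3} F. Haiden, L. Katzarkov, M. Kontsevich and P. Pandit, Towards categorical K\"ahler geometry, arXiv:2609.00978.

\bibitem{Jo} D. Joyce, Conjectures on Bridgeland stability for Fukaya categories of Calabi--Yau manifolds, special Lagrangians, and Lagrangian mean curvature flow, {\it EMS Surv. Math. Sci.} 2 (2015), 1--62.

\bibitem{La} S. T. Lam, Semistability and asymptotics of geometric flows, arXiv:2606.09235.

\bibitem{LT} P.-H. Lee and C.-J. Tsai, Infinite-time singularities with vanishing mean curvature for Lagrangian mean curvature flow in Gibbons--Hawking spaces, arXiv:2606.28767.

\bibitem{LO1} J. D. Lotay and G. Oliveira, Special Lagrangians, Lagrangian mean curvature flow and the Gibbons--Hawking ansatz, arXiv:2002.10391.

\bibitem{LO2} J. D. Lotay and G. Oliveira, Neck pinch singularities and Joyce conjectures in Lagrangian mean curvature flow with circle symmetry, arXiv:2305.05744.

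\bibitem{MV} V. Miquel and F. Vi\~nado-Lereu, The curve shortening problem associated to a density, arXiv:1503.02429.

\bibitem{Oa} J. A. Oaks, Singularities and self-intersections of curves evolving on surfaces, {\it Indiana Univ. Math. J.} 43 (1994), 959--981.

\bibitem{STW} W.-B. Su, C.-J. Tsai and A. Wood, Infinite-time singularities of the Lagrangian mean curvature flow, arXiv:2401.02228.

\bibitem{TY} R. P. Thomas and S.-T. Yau, Special Lagrangians, stable bundles and mean curvature flow, {\it Comm. Anal. Geom.} 10 (2002), 1075--1113.

\end{thebibliography}

\end{document}
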